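\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\sR}{\mathsf R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact multicomponent vector pulsing solitons in Kerr media:\\ phase locking and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonresonance vector pulsing solitons with any number of carrier frequencies are constructed as exact solutions of the wave equation of a dispersive Kerr medium. No envelope approximation is made and no harmonic is discarded. When the carriers lie on a common supporting tangent of the lowest dispersion branch of a passive medium, the spectrum of the soliton is proved to be positive. This locks all the phases that the coupled nonlinear Schr\"odinger equations leave free. For equally spaced carriers the locking is exponentially weak, and its exponent is found. If the Kerr response is spatially nonlocal, on however short a scale, these solitons are orbitally stable for all time under arbitrary small perturbations of finite energy.
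\end{abstract}

\maketitle

\centerline{\textbf{1. Introduction}}
\vskip 0.4cm

A light pulse in a transparent medium can keep its shape when the Kerr effect balances dispersive spreading. If its spectrum has several separated peaks, cross-phase modulation can also bind the components to one another. The field then beats under a common envelope, and the pulse is called a vector pulsing soliton or a multicolor soliton.

Such pulses are usually described by coupled nonlinear Schr\"odinger (NLS) equations. In this way Adamashvili, Adamashvili, Peikrishvili and Koplatadze \cite{source} obtained a two-component pulse with a sech envelope in a medium with spatial and temporal dispersion. Later applications of their method are reviewed in Ref.~\cite{review}. Their formula is the first term of a formal expansion, since its cube contains harmonics and combination tones that remain unbalanced.

Two-color solitons have since been studied for higher-order dispersion \cite{Melchert,Tam}. Solitons with more colors have been described by multiple-scale expansions and observed in lasers \cite{Lourdesamy,Widjaja}. Sech solutions of $N$ incoherently coupled NLS equations are also known \cite{Yeh}.

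Rigorous results answer different questions. The NLS approximation holds for long but finite times \cite{KSM}. Exact stable pulses with one carrier exist in dissipative models \cite{SU}. Exact breathers of the conservative Maxwell equations have been found in waveguides, but they are periodic along the direction of propagation \cite{OR}. For NLS equations with general dispersion, ground states exist and have a nonnegative Fourier transform up to symmetries \cite{BLSS}, but this does not identify their components or show that they are nondegenerate.

The main obstacle for multicolor pulses is that the coupled NLS equations have more symmetries than the wave equation. They allow the envelope to slide across the beats, and without four-wave resonances they leave every phase free. The stability of the true pulse depends on terms that break these symmetries, and such terms can be smaller than any power of the amplitude. For a single carrier they have been estimated by formal exponential asymptotics \cite{Akylas,Kozyreff}.

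In this work we construct exact $N$-component pulsing solitons of the unreduced wave equation (Sec.~3), prove that their phases are locked (Sec.~4), and prove their stability for all time (Sec.~5). To our knowledge these results are new already for the two-frequency pulse. The use of positivity in Fourier space goes back to Refs.~\cite{Albert,BLSS}, and our last step is the energy--momentum method \cite{GSS}. The decisive step is to write the phase part of the second variation as a sum of squares, which fixes the sign of the symmetry-breaking terms without computing them.

\vskip 0.5cm
\centerline{\textbf{2. Basic equations}}
\vskip 0.4cm

For a plane wave travelling along the $z$-axis of an isotropic medium we put $E=E_x+iE_y$. The wave equation is
\begin{equation}\label{wave}
-C^2\frac{\pa^2E}{\pa z^2}+\frac{\pa^2}{\pa t^2}\big(\hat\kappa E+4\pi P\big)=0,\qquad
4\pi P=\gamma\,\hat S\big(|\hat SE|^2\hat SE\big),\quad \gamma>0 .
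\end{equation}
The operators $\hat\kappa$ and $\hat S$ multiply $e^{i(kz-\om t)}$ by $\kappa(k,\om)$ and $S(k)$. The permittivity $\kappa$ is real and even in each argument. The function $S\ge0$ is smooth, even and bounded, and $S\equiv1$ gives the local Kerr law. For real $E$, Eq.~\eqref{wave} is the equation of Ref.~\cite{source} with an instantaneous cubic susceptibility of factorized form. The dispersion law is
\[
m(k,\om)\equiv C^2k^2/\om^2-\kappa(k,\om)=0 .
\]

We seek fields whose spectrum lies on the parallel lines $\om=w(y)=\nu+n\delta+Vk$, where $y=(n,k)$. Either $n=0$ only, or $n$ runs over all integers. With a small parameter $\ve>0$ we write
\begin{equation}\label{ansatz}
E=\ve\int F(y)\,e^{i[kz-w(y)t]}\,dy,\qquad \int dy\equiv\sum_n\int\frac{dk}{\ve},\qquad w=w_0-\ve^2\ell ,
\end{equation}
where $w_0$ and $\ell$ are fixed affine functions of $y$. In the case of one line, $E(z,t)=e^{-i\nu t}E(z-Vt,0)$. Define
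\[
\T(f_1,f_2,f_3)(y)=\iint f_1(y_1)f_2(y_2)\overline{f_3(y_1+y_2-y)}\,dy_1dy_2,\qquad \T(f)=\T(f,f,f).
\]
Since $w$ is affine, the cubic term preserves the form \eqref{ansatz}. Hence Eq.~\eqref{wave} holds exactly, with $f=SF$, if
\begin{equation}\label{main}
f=\Gamma\,\T(f),\qquad \Gamma=\frac{\ve^2\gamma S^2}{m(k,w)},\qquad F=\frac{\ve^2\gamma S}{m(k,w)}\T(f).
\end{equation}
We set $\Gamma=F=0$ wherever $S=0$.

Two conditions are imposed. They express group-velocity matching and the absence of other resonances.

(A) At $N\ge2$ points $y_j=(n_j,k_j)$, called carriers, the lines $\om=w_0$ touch branches $\om=\Om_j(k)$ of the dispersion law. The function $m$ is smooth near the points of contact, and the following quantities, evaluated there, are finite and positive:
\[
r_j=-\frac{\Om_j''\,\pa_\om m}{2\gamma S^2},\qquad \lambda_j=\frac{2\ell(y_j)}{\Om_j''}.
\]

(B) Outside any fixed neighborhood of the carriers, $|m(k,w)|$ is bounded away from zero on the set $S\neq0$, uniformly for small $\ve$.

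Put $\xi=(k-k_j)/\ve$. Let $U_jv$ be the function equal to $v(\xi)$ on the line $n_j$ and to zero on the other lines. Near $y_j$, Taylor's formula gives $1/\Gamma=r_j(\xi^2+\lambda_j)[1+O(\ve|\xi|+\ve^2)]$. Together with (B) this yields
\begin{equation}\label{G0}
\sup|\Gamma-\Gamma_0|\lesssim\ve,\qquad \Gamma_0=\sum_jU_jg_j,\qquad g_j(\xi)=\frac1{r_j(\xi^2+\lambda_j)} .
\end{equation}
Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\ve$. For $R\ge1$ we call the union of the sets $\{n=n_j,\ |k-k_j|\le R\ve\}$ the core. Uniformly in $R$,
\begin{equation}\label{core}
|\Gamma|\lesssim R^{-2}+\ve\quad\text{outside the core.}
\end{equation}

In Secs.~4 and 5 the medium is passive, with a plasma cutoff $\om_p>0$ and finitely many oscillators (possibly none):
\begin{equation}\label{medium}
\kappa=\kappa_0(k)-\frac{\om_p^2}{\om^2}+\sigma,\qquad
\sigma=\sum_\alpha\frac{\beta_\alpha^2(k)}{\varpi_\alpha^2(k)-\om^2}.
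\end{equation}
The coefficients are smooth, even and positive. The $\beta_\alpha$ are bounded, while $\kappa_0$ and $\varpi_\alpha/(1+|k|)$ lie between positive constants.

Let $a=\om^2/(C^2k^2+\om_p^2)$. The lowest branch $\Om(k)$ is the unique root of $a(\kappa_0+\sigma)=1$ in $0<\om<\min_\alpha\varpi_\alpha$, and $\Om\gtrsim1+|k|$. For these media we assume (A) and the following condition.

(C) There is one line, and the set $S>0$ is an interval $I$, possibly the whole axis. Moreover $|w_0|\le\Om$, with equality only at the carriers, and $\limsup_{|k|\to\infty}|w_0|/\Om<1$.

Then $1-w^2/\Om^2\gtrsim\ve^2$ for small $\ve$. Since $\sigma$ increases with $\om^2$, at $\om=w$ we have
\begin{equation}\label{passive}
0\le a(\kappa_0+\sigma)\le\frac{w^2}{\Om^2}<1,\qquad \frac1m=\frac{a}{1-a(\kappa_0+\sigma)} .
\end{equation}
Thus (B) holds and $\Gamma$ is continuous and nonnegative. The set $\Gamma>0$ is $I$ with at most one point removed.

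These conditions can be met for any positive $k_j$ and $r_j$, with $\lambda_j=1$. Choose a line $w_0$ with positive slope and nonnegative intercept, and take $\ell(k_j)>0$. Choose a smooth even $\Om>0$ of linear growth that satisfies (C) and has $\Om''(k_j)=2\ell(k_j)$. Then take $\sigma=0$ and $\kappa_0=(C^2k^2+\om_p^2)/\Om^2$, and adjust the values $S(k_j)$. If the intercept is zero, take $\ell\propto k$; the points $-k_j$ are then carriers too. For $N=2$ no fine tuning is needed, because a nondegenerate double tangent survives small changes of the medium and $\ell$ can always be chosen to give $\lambda_1=\lambda_2=1$.

\vskip 0.5cm
\centerline{\textbf{3. Exact nonresonance vector pulsing soliton}}
\vskip 0.4cm

The envelope equations associated with Eq.~\eqref{main} are
\begin{equation}\label{cnls}
r_j(-u_j''+\lambda_ju_j)={\sum}'u_{j_1}u_{j_2}\bar u_{j_3},\qquad u_j(X)=\int\hat u_j(\xi)e^{i\xi X}d\xi ,
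\end{equation}
where the sum runs over $y_{j_1}+y_{j_2}-y_{j_3}=y_j$. Let $\mathcal B$ be the linearization of the right-hand side, acting on \emph{real} vector functions of $\xi$. If the $\hat u_j$ are positive Schwartz functions, then $K_0=g^{1/2}\mathcal Bg^{1/2}$ is a self-adjoint Hilbert--Schmidt operator. By homogeneity it has the eigenvalue $3$. We call such an envelope \emph{regular} if this eigenvalue is simple and all the others are less than $1$. We first give explicit regular envelopes and then continue any regular envelope to an exact solution.

\vskip 0.2cm
\emph{Sech envelopes.} For $\lambda_j=1$, Eq.~\eqref{cnls} is solved by
\begin{equation}\label{sech}
u_j=A_j\sech X,\qquad \hat u_j=\frac{A_j}{2}\sech\frac{\pi\xi}{2},\qquad
2r_jA_j=\mathcal N_j(A)\equiv{\sum}'A_{j_1}A_{j_2}A_{j_3},
\end{equation}
where we require $A_j>0$. The linearization is $v\mapsto\sech^2X\,(2\sR v+\sR'\bar v)$, with
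\[
\sR_{jl}=\sum_{y_{j_1}-y_{j_3}=y_j-y_l}A_{j_1}A_{j_3},\qquad
\sR'_{jl}=\sum_{y_{j_1}+y_{j_2}=y_j+y_l}A_{j_1}A_{j_2}.
\]
Both matrices are symmetric and have positive entries. Put $M_\pm=(2r)^{-1/2}(2\sR\pm\sR')(2r)^{-1/2}$, where $r=\mathrm{diag}(r_j)$. The positive vector $r^{1/2}A$ is an eigenvector of $M_+$ with eigenvalue $3$. By the Perron--Frobenius theorem this eigenvalue is simple and the largest, and the spectral radius of $M_-$ is less than $3$.

A real function of $\xi$ corresponds to a function of $X$ with even real part and odd imaginary part. The P\"oschl--Teller operator $2(1-\pa_X^2)^{-1}\sech^2X$ has the eigenvalues $2/[s(s+1)]$, $s=1,2,\dots$, with parity $(-1)^{s-1}$. So the eigenvalues of $K_0$ are those of $M_+$ multiplied by $1,\frac16,\dots$ and those of $M_-$ multiplied by $\frac13,\frac1{10},\dots$. The envelope \eqref{sech} is therefore regular exactly when the second eigenvalue of $M_+$ is less than $1$. We verify this for three families.

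\vskip 0.2cm
\emph{Family I: no four-wave resonances.} Suppose that $y_{j_1}+y_{j_2}=y_{j_3}+y_j$ has only trivial solutions. Then $\mathcal N_j=A_j(2\sum_lA_l^2-A_j^2)$, and a solution with all $A_j>0$ exists if and only if
\begin{equation}\label{amp}
A_j^2=\frac{4}{2N-1}\sum_lr_l-2r_j>0\quad\text{for all }j .
\end{equation}
For $N=2$ this means $\frac12<r_1/r_2<2$ and $A_2^2/A_1^2=(r_2-2r_1)/(r_1-2r_2)$. This is the amplitude relation of Ref.~\cite{source}, with $r$ in place of their $p/q$.

The Jacobian of $\mathcal N$ is $2\sR+\sR'=2r+4AA^T-2\,\mathrm{diag}(A_j^2)$. It is strictly less than $2r$ on the hyperplane orthogonal to $A$. Hence every solution \eqref{amp} is regular.

\vskip 0.2cm
\emph{Family II: equally spaced carriers on one line, with equal $r_j$.} This is the configuration of Ref.~\cite{Lourdesamy}. Let $\Pi$ be the reflection $j\mapsto N+1-j$. Maximize
\[
\Phi=\sum_jA_j\mathcal N_j(A)=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_jA_je^{ij\vartheta}\Big|^4d\vartheta
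\]
over real unit vectors with $\Pi A=A$. A maximizer can be taken nonnegative, and it satisfies $\mathcal N(A)=\Phi A$. Comparison with the constant vector gives $\Phi\ge(2N^2+1)/(3N)$.

By the Cauchy--Schwarz inequality, $\Phi$ is at most the number of nonzero entries of $A$. For $N\ge3$ that number therefore exceeds $(N+1)/2$, so two adjacent entries are positive. For $N=2$ this follows from symmetry. The inequality $\Phi A_{j\pm1}\ge A_j^2A_{j\mp1}$ now shows that all entries are positive.

The vector $(2r_1/\Phi)^{1/2}A$ solves Eq.~\eqref{sech}. With $\sR$ computed from the unit vector $A$, we have $\sR'=\sR\Pi$ and $M_+=\sR(2+\Pi)/\Phi$. The autocorrelation matrix $\sR$ is positive semidefinite and commutes with $\Pi$. Its largest eigenvalue $\Phi$ is simple, with eigenvector $A$. Thus $M_+=\sR/\Phi<1$ on antisymmetric vectors.

On symmetric vectors $M_+=3\sR/\Phi$. Let $e$ and $o$ be the sums of $A_j$ over even and odd $j$. The trace of $\sR\Pi$ equals $e^2+o^2$ for odd $N$ and $2eo$ for even $N$, so it is at most $(N+1)/2$. The trace of $\sR$ on symmetric vectors is therefore
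\[
\frac{N+\mathrm{tr}\,\sR\Pi}{2}\le\frac{3N+1}{4}<\frac43\cdot\frac{2N^2+1}{3N}\le\frac43\Phi .
\]
The strict inequality is equivalent to $5N^2-9N+16>0$. All remaining eigenvalues of $\sR$ on this subspace are thus below $\Phi/3$, and the envelope is regular for every $N$.

\vskip 0.2cm
\emph{Family III: pairs of carriers $\pm k_j$ on one line $w=Vk$.} Suppose that the only nontrivial resonances are $k_j+(-k_j)=k_l+(-k_l)$. Then
\[
\mathcal N_j=A_j\Big(2\sum_lA_l^2-A_j^2\Big)+2A_{-j}\sum_{l>0,\ l\ne|j|}A_lA_{-l}.
\]
A symmetric solution is obtained by applying Eq.~\eqref{amp} to the positive carriers and dividing the amplitudes by $\sqrt3$. Differentiation shows that $M_+$ coincides with the matrix of Family I on symmetric vectors and equals $\frac13$ on antisymmetric vectors. This envelope is also regular.

\vskip 0.2cm
\emph{Continuation to the wave equation.} Fix any regular envelope. We work with real functions and the norm $\|f\|=\|f\|_1+\|f\|_\infty$. Young's inequality gives $\|\T(f_1,f_2,f_3)\|\le\|f_1\|\,\|f_2\|_1\|f_3\|_1$, and the same bound holds with the factors permuted. Let $B_f$ be the derivative of $\T$ at $f$, and put
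\[
f_0=\sum_jU_j\hat u_j,\qquad \U v=\sum_jU_j(g_j^{1/2}v_j),\qquad\text{so that}\quad \U\U^*=\Gamma_0 .
\]
Expand $\Gamma_0\T(f_0)$ and $\U^*B_{f_0}\U$ over quadruples of carriers. The resonant quadruples give exactly $f_0$ and $K_0$. Quadruples with $n_{j_1}+n_{j_2}-n_{j_3}\ne n_j$ give zero.

Every other quadruple has a mismatch $k'=k_{j_1}+k_{j_2}-k_{j_3}-k_j\neq0$. Its contribution to $\U^*B_{f_0}\U$ has a kernel $g_j^{1/2}(\xi)\,\psi(\xi\pm\eta-k'/\ve)\,g_l^{1/2}(\eta)$ with a Schwartz function $\psi$. Because
\[
|k'|/\ve\le(1+|\xi|)(1+|\eta|)(1+|\xi\pm\eta-k'/\ve|),
\]
this operator has norm $O(\ve)$ on every $L^p$. The same inequality with $\eta=0$ bounds the contribution to $\Gamma_0\T(f_0)$. Using Eq.~\eqref{G0}, we obtain
\begin{equation}\label{resid}
\|\Gamma\T(f_0)-f_0\|\lesssim\ve,\qquad \U^*B_{f_0}\U=K_0+O(\ve).
\end{equation}

By regularity, $1-K_0$ is invertible on $L^2$. Since $g_j^{1/2}\in L^2\cap L^\infty$, the operator $K_0$ maps $L^2$ into $L^1\cap L^\infty$. Hence $(1-K_0)^{-1}=1+K_0(1-K_0)^{-1}$ is also bounded in the norm $\|\cdot\|$. The identity
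\[
(1-\Gamma_0B_{f_0})^{-1}=1+\U\,(1-\U^*B_{f_0}\U)^{-1}\U^*B_{f_0}
\]
and Eq.~\eqref{G0} show that $1-\Gamma B_{f_0}$ has a uniformly bounded inverse. The map $f\mapsto f-(1-\Gamma B_{f_0})^{-1}[f-\Gamma\T(f)]$ is therefore a contraction of a ball about $f_0$ whose radius does not depend on $\ve$. Equation \eqref{main} has exactly one real solution in that ball, and
\begin{equation}\label{close}
\|f-f_0\|\lesssim\ve .
\end{equation}

To obtain smoothness, take the weight $\varrho=\min\{(1+|n|+|k|)^2,\varrho_*\}$, which satisfies $\varrho(y_1+y_2-y_3)\le9\sum_i\varrho(y_i)$. By Eq.~\eqref{core}, $\|\varrho f\|\lesssim1+(R^{-2}+\ve)\|\varrho f\|$. We fix $R$ large, absorb the last term, and let $\varrho_*\to\infty$. Thus $f$, $\T(f)$ and $F$ remain in $L^1\cap L^\infty$ after multiplication by $(1+|n|+|k|)^2$. The field \eqref{ansatz} is twice continuously differentiable and square integrable in $z$, and it vanishes as $|z-Vt|\to\infty$.

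Finally, $F=f/S$ near the carriers, and $F=O(\ve^2)$ in $L^1$ away from them. With Eq.~\eqref{close} this proves the first result.

\vskip 0.2cm
\noindent\textbf{Result 1.} \emph{Assume (A) and (B). For every regular envelope, in particular for Families I--III, and for all sufficiently small $\ve$, Eq.~\eqref{wave} has an exact localized solution of the form \eqref{ansatz}. Uniformly in $z$ and $t$,}
\begin{equation}\label{sol}
E=\ve\sum_{j=1}^N\frac{u_j\big(\ve(z-Vt)\big)}{S(k_j)}\,e^{i(k_jz-\om_jt)}+O(\ve^2),\qquad \om_j=w(y_j).
\end{equation}

Each term in Eq.~\eqref{sol} is circularly polarized. Exactly linearly polarized solutions,
\begin{equation}\label{lin}
E=\frac{2\ve}{\sqrt3}\sum_j\frac{u_j\big(\ve(z-Vt)\big)}{S(k_j)}\cos(k_jz-\om_jt)+O(\ve^2),
\end{equation}
arise in two ways. In Family III, $\Gamma$ and $f_0$ are even, so $f$ is even by uniqueness and $E$ is real. Here the $u_j$ in Eq.~\eqref{lin} are those of Family I, and the beats are at rest in the moving frame.

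To obtain a linearly polarized wave that pulses in the moving frame, take all the lines $w=(2n+1)\nu+Vk$, with $\nu\ne0$ at $\ve=0$. The map $\iota(n,k)=(-1-n,-k)$ reverses $(k,w)$, preserves $\Gamma$ and commutes with $\T$. Let (A) and (B) hold with carriers $y_j$ on the line $n=0$ and their images $\iota y_j$. We apply the same contraction on the invariant subspace $f\circ\iota=f$, which consists of real fields.

The triples resonant with $y_j$ lie on the lines $(0,0,0)$, $(0,-1,-1)$ or $(-1,0,-1)$. On this subspace the three groups contribute equally. So Eq.~\eqref{cnls} acquires a factor $3$, its solution becomes $u_j/\sqrt3$, and $K_0$ is unchanged. This proves Eq.~\eqref{lin} with all odd harmonics retained.

Condition (B) now concerns the harmonics too. It holds, for example, if $\sigma=0$, the line $n=0$ satisfies (C), $S=0$ for $|k|>k_*$, and $3\nu-|V|k_*>\max_{|k|\le k_*}\Om$ at $\ve=0$. The media constructed in Sec.~2 can be chosen in this way when $|V|k_*<\nu$.

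\vskip 0.5cm
\centerline{\textbf{4. Phase locking}}
\vskip 0.4cm

From now on the medium is \eqref{medium}, conditions (A) and (C) hold, and the envelope is regular.

\vskip 0.2cm
\emph{Positivity of the spectrum.} For fixed $R$ and small $\ve$, Eq.~\eqref{close} gives $f>0$ on the core. Let $f_-=\max(-f,0)$. A negative product has a negative factor, and $\Gamma\ge0$. Therefore Eqs.~\eqref{main} and \eqref{core} give
\[
\|f_-\|_1\lesssim(R^{-2}+\ve)\,\|f\|_1^2\,\|f_-\|_1 .
\]
Taking $R$ large, we find $f_-=0$.

The functions $\T(f)$ and $f$ are continuous. If $f>0$ almost everywhere on an open interval $J$, then $\T(f)>0$ on $J+J-J$. Starting from the core and repeating this step, we conclude that $f>0$ wherever $\Gamma>0$.

\vskip 0.2cm
\emph{The linearized problem.} Consider $K=\Gamma^{1/2}B_f\Gamma^{1/2}$ on complex $L^2$, with the real scalar product. In the variable $z$, the operator $\ve^2B_f$ is $v\mapsto2|\phi|^2v+\phi^2\bar v$, where $\phi=\hat SE(\cdot,0)$. Hence $B_f\ge0$.

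Replacing $\Gamma$ by $\Gamma_0$ and $f$ by $f_0$ changes $K$ by $O(\ve^{1/2})$ and produces a Hilbert--Schmidt operator. So the essential spectrum of $K$ is $O(\ve^{1/2})$. Since $f$ is real, $K=K_+\oplus K_-$, where $K_+$ acts on real functions and $K_-$ on imaginary ones.

The operators $\Gamma_0^{1/2}B_{f_0}\Gamma_0^{1/2}$ and $\U^*B_{f_0}\U$ have the same nonzero spectrum, with multiplicity, namely that of $B_{f_0}^{1/2}\Gamma_0B_{f_0}^{1/2}$. By Eq.~\eqref{resid} and the min--max principle, $K_+$ has one simple eigenvalue above $1$. The rest of its spectrum stays below $1$ by a fixed margin.

This comparison cannot decide the position of the eigenvalues of $K_-$ near $1$, which come from the extra symmetries. We use an exact identity instead. On the set $\Gamma>0$, write an imaginary function as $v=i\theta f\Gamma^{-1/2}$, so that $\theta(k)$ is a perturbation of the spectral phase. Put
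\[
d\Sigma=f(k_{(1)})f(k_{(2)})f(k_{(3)})f(k_{(4)})\,\frac{dk_{(1)}dk_{(2)}dk_{(3)}}{\ve^3},\qquad k_{(4)}=k_{(1)}+k_{(2)}-k_{(3)},
\]
and $\theta_i=\theta(k_{(i)})$. Equation \eqref{main} gives $\|v\|_2^2=\int\theta^2f\T(f)\,dy=\int\theta_1^2\,d\Sigma$, and direct substitution gives $\la v,Kv\ra=\int(2\theta_1\theta_3-\theta_1\theta_2)\,d\Sigma$. The symmetries of the positive measure $d\Sigma$ now yield
\begin{equation}\label{squares}
\la v,(1-K)v\ra=Q(\theta)\equiv\frac14\int(\theta_1+\theta_2-\theta_3-\theta_4)^2\,d\Sigma\ \ge0 .
\end{equation}

To find the null space, let $J$ be a finite union of disjoint open intervals such that $J'+J'-J'$ meets $J''$ for any two consecutive intervals $J'$, $J''$. Suppose that $\theta$ is locally integrable on $J$ and that $\theta_1+\theta_2=\theta_3+\theta_4$ for almost all quadruples in $J$. We claim that $\theta$ is affine.

Differentiation in $k_{(1)}$, in the sense of distributions, gives $\theta'(k_{(1)})=\theta'(k_{(4)})$. Every pair of points of $J$ occurs here, as one sees by taking $k_{(3)}=k_{(1)}$. So $\theta'$ is a single constant on $J$. Quadruples with three points in $J'$ and one in $J''$ then show that the additive constants agree, which proves the claim.

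Applying the claim to $J=\{\Gamma>0\}$, we see that $Q(\theta)=0$ only for $\theta=c+c'k$. These perturbations are the rotation and the translation of the whole pulse. Consequently,
\begin{equation}\label{index}
1-K\ \text{has exactly one negative direction and a two-dimensional kernel.}
\end{equation}
Since $1$ is not in the essential spectrum of $K$, the locking stiffness
\begin{equation}\label{mu}
\mu=\inf_{\theta\ \text{not affine}}\ \frac{Q(\theta)}{\min_{c,c'}\int(\theta-c-c'k)^2f\T(f)\,dy}
\end{equation}
is positive.

We next evaluate $\mu$ for a regular sech envelope with $k_j=k_1+(j-1)\Delta$, $\Delta>0$. We assume that $S$ and $w_0$ do not vanish on the intervals $|k-k_j|\le\Delta/4$.

\vskip 0.2cm
\emph{Upper bound.} Let $\zeta(k)$ be the distance from $k$ to $k_1+\Delta\mathbb Z$. It satisfies $\zeta(k_{(4)})\le\zeta(k_{(1)})+\zeta(k_{(2)})+\zeta(k_{(3)})$. Fix $0<\tau_*<\pi/2$, and put
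\[
x(\tau)=\|e^{\tau\zeta/\ve}f\|,\qquad x_0=\sum_j\|e^{\tau_*|\xi|}\hat u_j\|<\infty .
\]
We use Eq.~\eqref{close} on the core and Eq.~\eqref{core} outside it. For fixed $R$, small $\ve$ and $0\le\tau\le\tau_*$, this gives $x\le x_0+1+O(R^{-2}+\ve)\,x^3$. For large $R$ the value $x=x_0+2$ is excluded. Since $x$ is continuous and $x(0)\le x_0+1$, we get $x(\tau_*)<x_0+2$.

Now let $\theta(k)$ be the integer nearest to $(k-k_1)/\Delta$. Then
\[
\Delta\,|\theta_1+\theta_2-\theta_3-\theta_4|\le\sum_i\zeta(k_{(i)})\le2\Delta .
\]
The integrand of $Q$ vanishes unless the middle sum is at least $\Delta$. Hence $Q\le x(\tau_*)^4e^{-\tau_*\Delta/\ve}$. On the intervals $|k-k_{1,2}|\le\ve$ we have $f\T(f)\gtrsim1$, and $\theta$ equals $0$ on the first and $1$ on the second. So the denominator in Eq.~\eqref{mu} is $\gtrsim\ve^2$, and
\[
\mu\lesssim\ve^{-2}e^{-\tau_*\Delta/\ve}.
\]

\emph{Lower bound.} Fix $L$ slightly larger than $\Delta/4$, and let $J$ be the union of the intervals $|k-k_j|<L$. On each of them $\Gamma\gtrsim(1+\xi^2)^{-1}$. Let $\chi(\rho)$ be the minimum of $f(k_j+\ve\xi)$ over $j$ and $|\xi|\le\rho+\frac32$. In $\T(f)$ keep only the region $|\xi_{1,2}-\xi/3|\le\frac12$. By positivity,
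\[
\chi(\rho)\gtrsim\rho^{-2}\chi(\rho/3)^3,\qquad 2\le\rho\le L/\ve-\tfrac32 .
\]
Thus $-\rho^{-1}\ln\chi(\rho)$ exceeds its value at $\rho/3$ by at most $O(\rho^{-1}\ln\rho)$. We iterate until $\rho\in[R,3R]$; the errors add up to $O(R^{-1}\ln R)$. In that range Eqs.~\eqref{sech} and \eqref{close} give the value $\pi/2+O(1/R)$ as $\ve\to0$. Since $R$ is arbitrary,
\begin{equation}\label{below}
\inf_Jf\ge e^{-[\pi L/2+o(1)]/\ve}.
\end{equation}

Let $Q_J$ be the form \eqref{squares} with $d\Sigma$ replaced by Lebesgue measure on the quadruples in $J$. It does not depend on $\ve$. On $L^2(J)$ it is given by a strictly positive multiplication operator plus a Hilbert--Schmidt operator. Because $4L>\Delta$, the claim proved above shows that its kernel consists of the affine functions. After subtracting an affine function from $\theta$, we therefore have $\int_J\theta^2dk\lesssim Q_J(\theta)$. It follows that $\|1_Jv\|_2^2\lesssim(\inf_Jf)^{-4}Q(\theta)$.

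Outside $J$ we have $\Gamma=O(\ve)$. Using $0\le K_-\le1$, we obtain
\[
\|v\|_2^2=Q+\la v,Kv\ra\le Q+2\|1_Jv\|_2^2+O(\ve)\|v\|_2^2 .
\]
With Eq.~\eqref{below} this gives $\mu\ge e^{-[2\pi L+o(1)]/\ve}$. Letting $L\to\Delta/4$ and $\tau_*\to\pi/2$ proves the second result.

\vskip 0.2cm
\noindent\textbf{Result 2.} \emph{In the medium \eqref{medium}, under (A) and (C), the spectrum $f$ of the soliton \eqref{sol} is positive wherever $\Gamma>0$. Rotation and translation are its only zero modes, and $\mu>0$ for any number and arrangement of carriers. For a regular sech envelope with carrier spacing $\Delta$, with $Sw_0\ne0$ on $|k-k_j|\le\Delta/4$,}
\begin{equation}\label{law}
\lim_{\ve\to0}\ve\ln\mu=-\frac{\pi\Delta}{2}.
\end{equation}

\vskip 0.5cm
\centerline{\textbf{5. Stability}}
\vskip 0.4cm

We now assume in addition that $(1+|k|)S(k)$ is bounded. An example is $S=(1+z_*^2k^2)^{-1}$ with any $z_*>0$. Functions of $k$ act below as Fourier multipliers, and $\la\cdot,\cdot\ra$ is the real scalar product in $L^2(dz)$.

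\vskip 0.2cm
\emph{Initial value problem.} Introduce the potential $\A$, the induction $D$, the oscillator variables $q_\alpha,p_\alpha$, and $\M=C^2k^2+\om_p^2$. Equations \eqref{wave} and \eqref{medium} are obtained by eliminating these variables from
\begin{equation}\label{system}
\begin{gathered}
\pa_tD=\M\A,\qquad \pa_t\A=-E,\qquad \pa_tq_\alpha=p_\alpha,\qquad \pa_tp_\alpha=-\varpi_\alpha^2q_\alpha+\beta_\alpha E,\\
d\equiv D-\sum_\alpha\beta_\alpha q_\alpha=W'(E),\qquad W(E)=\frac12\la E,\kappa_0E\ra+\frac\gamma4\int|SE|^4dz .
\end{gathered}
\end{equation}
The energy space consists of the states $Z=(D,q,\A,p)\in L^2\times H^1\times H^1\times L^2$.

Since $S$ maps $L^2$ into $H^1$, the functional $W$ is smooth and uniformly convex on $L^2$. So $E$ is a smooth Lipschitz function of $d$, and it is the gradient of $W^*(d)=\la d,E\ra-W(E)$. The difference $E-\kappa_0^{-1}d=-\gamma\kappa_0^{-1}S(|SE|^2SE)$ is a smooth map from $L^2$ to $H^1$, Lipschitz on bounded sets. The linear part of Eq.~\eqref{system} conserves a norm equivalent to that of the energy space. Picard iteration therefore gives unique local solutions that depend continuously on the data.

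The conserved quantities are
\[
H=W^*(d)+\tfrac12\la\A,\M\A\ra+\tfrac12\|\varpi q\|_2^2+\tfrac12\|p\|_2^2,\qquad
\J[l]=-\la\A,ilD\ra-\la p,ilq\ra ,
\]
where $l(k)$ is any real affine function. Thus $\J[l]$ combines angular momentum and momentum. Conservation follows by differentiation for smooth data and by continuity in general. Since $W^*\ge\frac12\la E,\kappa_0E\ra$ and $\|d\|_2\lesssim\|E\|_2+\|E\|_2^3$, the energy bounds the norm of $Z$. All solutions are therefore global.

\vskip 0.2cm
\emph{Second variation.} Put $\Lambda=H-\J[w]$ and $b=a/(1-a\sigma)$, with $a$ and $\sigma$ evaluated at $\om=w$. Completing squares gives
\begin{equation}\label{Lambda}
\Lambda=\tfrac12\la\tilde\A,\M\tilde\A\ra+\tfrac12\|\tilde p\|_2^2+\tfrac12\la\tilde q,\mathsf G\tilde q\ra+W^*(d)-\tfrac12\la d,bd\ra ,
\end{equation}
where
\[
\tilde\A=\A+\frac{iw}{\M}D,\quad \tilde p=p+iwq,\quad
\tilde q_\alpha=q_\alpha-\frac{\beta_\alpha b}{\varpi_\alpha^2-w^2}\,d,\quad
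\mathsf G=\mathrm{diag}(\varpi_\alpha^2-w^2)-a\beta\beta^T .
\]
The change of variables $Z\mapsto(d,\tilde q,\tilde\A,\tilde p)$ is an isomorphism of the energy space. The Cauchy--Schwarz inequality and Eq.~\eqref{passive} give
\[
\mathsf G\ge(1-a\sigma)\,\mathrm{diag}(\varpi_\alpha^2-w^2)\ge(1-w^2/\Om^2)^2\,\mathrm{diag}(\varpi_\alpha^2).
\]
So the first three terms of Eq.~\eqref{Lambda} are coercive.

Critical points of $\Lambda$ have $\tilde\A=\tilde p=\tilde q=0$ and $E=bd$, and they evolve by $\pa_tZ=-iwZ$. Since $b/(1-b\kappa_0)=1/m$, the relation $E=bd$ is Eq.~\eqref{main}. Our soliton is thus a critical point $Z_1$, with $\Lambda(Z_1)=\frac\gamma4\int|\phi|^4dz$.

The Hessian of the last two terms of Eq.~\eqref{Lambda} is $(W'')^{-1}-b$, where $W''=\kappa_0+\ve^2\gamma SB_fS$. It differs from the coercive operator $\kappa_0^{-1}-b$ by a compact operator, because $SB_fS$ is Hilbert--Schmidt. It is congruent to $1-(W'')^{1/2}b\,(W'')^{1/2}$, which has the same negative index and nullity as
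\[
1-b^{1/2}W''b^{1/2}=(1-b\kappa_0)^{1/2}\,(1-K)\,(1-b\kappa_0)^{1/2}.
\]
By Eq.~\eqref{index}, the Hessian $\Lambda''$ at $Z_1$ has one negative direction, and its kernel is spanned by $iZ_1$ and $\pa_zZ_1$.

\vskip 0.2cm
\emph{Removal of the negative direction.} For $s$ near $1$, let $Z_s$ be the soliton with $\ve$ replaced by $\ve\sqrt s$. It is a critical point of $H-\J[w_0]+s\J_*$, where $\J_*=\ve^2\J[\ell]$. Denote the critical value by $h(s)$.

If we keep the measure $dk/\ve$, the parameter $s$ enters Eq.~\eqref{main} only through $w=w_0-s\ve^2\ell$. The denominator $1-a(\kappa_0+\sigma)$ in Eq.~\eqref{passive} is $\gtrsim\ve^2$, while the $s$-derivatives of $a$ and $\sigma$ are $O(\ve^2)$. So each $s$-derivative of $\Gamma$ is uniformly bounded. The implicit function theorem, with the uniform inverse and the uniqueness from Sec.~3, shows that $f$ has three uniformly bounded $s$-derivatives. Hence
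\[
\ve^{-3}h(s)=\frac{\pi\gamma}{2}\int f\T(f)\,dy
\]
is bounded in $C^3$ on a fixed neighborhood of $s=1$. By Eq.~\eqref{close} it tends to $\frac{\pi\gamma}2s^{3/2}\sum_j\int\hat u_j^2g_j^{-1}d\xi$. By the Arzel\`a--Ascoli theorem the convergence holds in $C^2$. Thus $h''\equiv h''(1)>0$ for small $\ve$.

Let $Y=\pa_sZ_s$ at $s=1$. Differentiating the critical point equation and the identity $h'(s)=\J_*(Z_s)$ gives $\Lambda''Y=-\J_*'$ and $\la\J_*',Y\ra=h''$. So $Y$ is a negative direction of $\Lambda''$, and its $\Lambda''$-orthogonal complement is the hyperplane $\la\J_*',v\ra=0$. On this hyperplane $\Lambda''$ is nonnegative and vanishes only on its kernel.

The conserved functional
\[
\mathcal L(Z)=\Lambda(Z)-\Lambda(Z_1)+[\J_*(Z)-\J_*(Z_1)]^2/h''
\]
is critical at $Z_1$. For $v$ in the hyperplane, its Hessian on $cY+v$ equals $c^2h''+\la\Lambda''v,v\ra$. This form is nonnegative and vanishes only on the span of $iZ_1$ and $\pa_zZ_1$. It is a compact perturbation of a coercive form, so it is coercive on the orthogonal complement of that span.

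Let $\mathcal O=\{e^{i\vartheta}Z_1(\cdot-z_0)\}$ be the orbit of the soliton. A state close to $\mathcal O$ has a nearest point on it, because distant translates of $Z_1$ tend weakly to zero. The difference is orthogonal to the two tangent vectors at that point. By the invariance of $\mathcal L$ and Taylor's formula, $\mathcal L(Z)$ lies between two positive multiples of $\mathrm{dist}^2(Z,\mathcal O)$ near the orbit. Conservation of $\mathcal L$ and continuity in time give the third result.

\vskip 0.2cm
\noindent\textbf{Result 3.} \emph{In the medium \eqref{medium}, assume (A), (C) and that $(1+|k|)S$ is bounded. For every regular envelope and every sufficiently small $\ve$ there are $\eta_\ve,c_\ve>0$ with the following property. Every solution of Eq.~\eqref{system} with $\mathrm{dist}(Z(0),\mathcal O)<\eta_\ve$ satisfies}
\begin{equation}\label{stab}
\sup_{-\infty<t<\infty}\mathrm{dist}(Z(t),\mathcal O)\le c_\ve\,\mathrm{dist}(Z(0),\mathcal O),
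\end{equation}
\emph{where distances are taken in the energy space.}

\vskip 0.5cm
\centerline{\textbf{6. Conclusion}}
\vskip 0.4cm

Under conditions (A) and (B), multicomponent pulsing solitons solve the full wave equation and emit no radiation. Their profiles are given by Eqs.~\eqref{sech}, \eqref{sol} and \eqref{lin}, with an error bound that is uniform in time. For two carriers, Eqs.~\eqref{amp} and \eqref{lin} reproduce the form and the amplitude relation of the pulse of Ref.~\cite{source} as the leading term. Family II gives exact solutions for the equally spaced configurations of Ref.~\cite{Lourdesamy} with any number of colors.

In passive media satisfying (C), the freedom of the relative phases is an artifact of the reduction to coupled NLS equations. By Eq.~\eqref{squares}, every nonaffine perturbation of the spectral phase has positive stiffness, even when the carriers have no four-wave resonance. For a moving pulse of duration $T=1/(\ve|V|)$ and frequency spacing $\Delta\om=|V|\Delta$, Eq.~\eqref{law} reads $\ln\mu\sim-\frac\pi2\,T\Delta\om$. The locking is therefore extremely weak for long pulses with well separated colors.

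The estimate \eqref{stab} allows perturbations of any polarization, frequency and direction of propagation along the $z$-axis. It covers Families I and II on a common tangent and the linearly polarized Family III. Its constants depend on $\ve$. For the strictly local Kerr law we have proved existence and phase locking, but not the dynamical estimate. For solutions with spectrum on several lines, including linearly polarized waves with $\nu\ne0$, we have proved existence only.

\end{document}
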